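\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}

\title[A Gram--Schmidt proof of Cassels' inequality]
{A Gram--Schmidt proof of Alexander's conjecture on Cassels' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D15, 30C10, 15A45}

\begin{document}

\begin{abstract}
We prove that
\[
\prod_{j\ne k}|1-\overline{z_j}z_k|\le
\prod_{j=1}^n\bigl(1+|z_j|^2+\dots+|z_j|^{2n-2}\bigr)
\]
for all complex numbers $z_1,\dots,z_n$, with equality exactly when they are
the roots of a binomial $x^n-c$. This contains the inequality conjectured by
Alexander and recently proved by Ouna\"{\i}es, together with its equality
case. The proof takes less than a page and uses only Gram--Schmidt
orthogonalization and the Cauchy--Schwarz inequality in $\C^n$.
\end{abstract}

\maketitle

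\section{Introduction}

Throughout, $n\ge2$, and $\prod_{j\ne k}$ runs over ordered pairs.
Our purpose is to give a simple proof of the following theorem.
(For $n=1$ both sides of the inequality are $1$.)

\begin{theorem}[Ouna\"{\i}es \cite{O}]\label{thm:O}
Let $\rho>1$ and let $z_1,\dots,z_n\in\C$ satisfy $|z_j|\le\rho$. Then
\begin{equation}\label{eq:cassels}
\prod_{j\ne k}|1-\overline{z_j}z_k|
\le\left(\frac{\rho^{2n}-1}{\rho^2-1}\right)^{n},
\end{equation}
with equality if and only if the $z_j$ are the vertices of a regular $n$-gon
inscribed in the circle $|z|=\rho$.
\end{theorem}

\subsection*{Previous work}
The limiting case $\rho=1$, with bound $n^n$, goes back to Schur \cite{S}.
Cassels \cite{C} proved Theorem~\ref{thm:O} when
$\cos(\pi/n)\le\rho^2/(\rho^4-\rho^2+1)$. Alexander \cite{A} weakened this
condition to $\cos(\pi/n)\le2\rho^2/(\rho^4+1)$ and conjectured that no
condition is needed. See \cite{O} for this history and for related work of
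Dubickas.

Ouna\"{\i}es proved the conjecture in four steps. The maximum modulus
principle moves the points to the circle $|z|=\rho$. Logarithmic
differentiation with respect to the radius reduces the problem to a lower
bound for $\sum_{j,k}(1-\overline{w_j}w_k)^{-1}$, where $|w_j|<1$. That bound
is proved with a Blaschke product, Cauchy's formula and the Cauchy--Schwarz
inequality. Finally, the equality case is settled by solving equations for
the elementary symmetric functions of the points. Geng and Qiu
\cite[Lemmas 2.1 and 2.2]{GQ}, following a public argument of Sothanaphan and
its formalization by Kitamura, prove the inequality by the same method,
written in $\ell^2$.

One can also deduce \eqref{eq:cassels} from the maximum modulus principle and
a much deeper result, the universal optimality theorem of Cohn and Kumar
\cite[Theorem 1.2]{CK}. The relevant potential, as a function of the squared
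distance $s$ on the unit circle, is a constant minus
$\log((\rho-\rho^{-1})^2+s)$. None of these results is used below.

\subsection*{What is new}
We give a direct algebraic proof of a stronger inequality, in which the points
are unrestricted and each contributes its own factor. Put
\[
h(z)=1+|z|^2+\dots+|z|^{2n-2}.
\]

\begin{theorem}\label{thm:new}
For all $z_1,\dots,z_n\in\C$, not necessarily distinct,
\begin{equation}\label{eq:new}
\prod_{j\ne k}|1-\overline{z_j}z_k|\le\prod_{j=1}^n h(z_j),
\end{equation}
with equality if and only if $\prod_{k=1}^n(x-z_k)=x^n-c$ for some $c\in\C$.
\end{theorem}

Theorem~\ref{thm:O} follows at once. Indeed, if $|z_j|\le\rho$, then
$h(z_j)\le h(\rho)=(\rho^{2n}-1)/(\rho^2-1)$, with equality exactly when
$|z_j|=\rho$. So \eqref{eq:cassels} holds, with equality exactly when the
$z_j$ are the $n$ roots of some $x^n-c$ with $|c|=\rho^n$.

To my knowledge, both Theorem~\ref{thm:new} and its proof are new. The two
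devices in the proof are classical. Orthogonalization is the usual way to
prove Hadamard's determinant inequality, which underlies the case $\rho=1$.
Reflecting zeros in the unit circle, fact (b) below, is the device in the
standard algebraic proof of Landau's inequality for the Mahler measure; see
Mignotte \cite{M}.

\section{Proof of Theorem \ref{thm:new}}

Give the space of complex polynomials in $x$ of degree less than $n$ the inner
product for which $1,x,\dots,x^{n-1}$ are orthonormal. We use two facts.

\begin{itemize}
\item[(a)] By Cauchy--Schwarz, $|p(z)|^2\le\|p\|^2h(z)$, with equality only if
$p$ is a scalar multiple of $1+\bar zx+\dots+(\bar zx)^{n-1}$.
\item[(b)] Replacing a factor $x-z$ of a polynomial by $1-\bar zx$ does not
raise its degree or change its norm. Indeed, since $\|xq\|=\|q\|$, both
$\|xq-zq\|^2$ and $\|q-\bar zxq\|^2$ expand to
$(1+|z|^2)\|q\|^2-2\operatorname{Re}\langle xq,zq\rangle$.
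\end{itemize}

\subsection*{The inequality}
For $1\le j\le n$ let $N_j=\prod_{k<j}(x-z_k)$. These polynomials are monic of
degrees $0,\dots,n-1$, so their coefficient matrix has determinant $1$. Apply
Gram--Schmidt to them in the order $N_n,\dots,N_1$, without normalizing. This
gives pairwise orthogonal polynomials
\[
p_j\in N_j+\operatorname{span}(N_{j+1},\dots,N_n)
\]
and does not change the determinant. Hence
\begin{equation}\label{eq:volume}
\|p_1\|\cdots\|p_n\|=1.
\end{equation}
Each of $N_{j+1},\dots,N_n$ is divisible by $(x-z_j)N_j$, so $p_j=q_jN_j$ for
a polynomial $q_j$ with $q_j(z_j)=1$. By (b), the polynomial
\[
r_j=q_j\prod_{k<j}(1-\overline{z_k}x)
\]
has degree less than $n$ and the same norm as $p_j$. Thus (a) gives
\begin{equation}\label{eq:row}
\prod_{k<j}|1-\overline{z_k}z_j|^2=|r_j(z_j)|^2\le\|p_j\|^2\,h(z_j).
\end{equation}
Multiply over $j=1,\dots,n$ and use \eqref{eq:volume}. Since
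$|1-\overline{z_k}z_j|=|1-\overline{z_j}z_k|$, the result is \eqref{eq:new}.

\subsection*{The equality case}
The right sides of \eqref{eq:row} are positive, so equality in \eqref{eq:new}
forces equality in \eqref{eq:row} for every $j$. Take $j=n$, for which
$q_n=1$. By (a), and by comparing constant terms,
\[
\prod_{k<n}(1-\overline{z_k}x)
=1+\overline{z_n}x+\dots+(\overline{z_n}x)^{n-1}.
\]
Multiplying by $1-\overline{z_n}x$ gives
$\prod_{k}(1-\overline{z_k}x)=1-(\overline{z_n}x)^n$, or equivalently
$\prod_k(x-z_k)=x^n-z_n^n$.

Conversely, suppose that $\prod_k(x-z_k)=x^n-c$. Then $c=z_j^n$ for every $j$,
so
\[
\prod_{k\ne j}(1-\overline{z_k}x)
=\frac{1-(\overline{z_j}x)^n}{1-\overline{z_j}x}
=1+\overline{z_j}x+\dots+(\overline{z_j}x)^{n-1}.
\]
At $x=z_j$ this polynomial takes the value $h(z_j)$. Multiplying over $j$
gives equality in \eqref{eq:new}. \qed

\section{Two remarks}

\noindent\textbf{1.}
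Hadamard's inequality for the Vandermonde matrix reads
$\prod_{j\ne k}|z_j-z_k|\le\prod_jh(z_j)$. This is what the proof above gives
if (a) is applied to $p_j$ instead of $r_j$. So the reflection (b) is all that
must be added to the classical argument for $\rho=1$. Since
\[
|1-\bar zw|^2-|z-w|^2=(1-|z|^2)(1-|w|^2),
\]
Theorem~\ref{thm:new} sharpens Hadamard's bound whenever all the points lie on
the same side of the unit circle.

\medskip
\noindent\textbf{2.}
If all $|z_j|\le1$, multiplying \eqref{eq:new} by $\prod_j(1-|z_j|^2)$ gives
\[
\prod_{j,k=1}^n|1-\overline{z_j}z_k|\le\prod_{j=1}^n\bigl(1-|z_j|^{2n}\bigr).
\]
The case of equal moduli is the product inequality obtained by differentiation
in \cite{O} and in \cite[Lemma 2.1]{GQ}.

\begin{thebibliography}{9}

\bibitem{A}
R. Alexander, \emph{On an inequality of J. W. S. Cassels},
Amer. Math. Monthly \textbf{79} (1972), 883--884.

\bibitem{C}
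J. W. S. Cassels, \emph{On a problem of Schinzel and Zassenhaus},
J. Math. Sci. \textbf{1} (1966), 1--8.

\bibitem{CK}
H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on
spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{GQ}
Y. Geng and D. Qiu, \emph{From $\log 2$ to $\pi/2$: the sharp asymptotic
inradius of polynomial lemniscates}, arXiv:2609.06461 (2026).

\bibitem{M}
M. Mignotte, \emph{An inequality about factors of polynomials},
Math. Comp. \textbf{28} (1974), 1153--1157.

\bibitem{O}
M. Ouna\"{\i}es, \emph{A proof of Alexander's conjecture on an inequality of
Cassels}, arXiv:2601.10411 (2026).

\bibitem{S}
I. Schur, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen
Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{1} (1918),
377--402.

\end{thebibliography}

\end{document}
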